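# Sampling is backward stable: a radius theorem for every convex estimation problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take any convex loss in $d$ parameters, draw $n$ samples from any distribution $P$, and minimize the empirical risk with independent exponential weights. We prove that, with probability $1-\delta$, the output is the *exact* risk minimizer of a distribution at squared Hellinger distance $O((d+\log(1/\delta))/n)$ from $P$. No smoothness, curvature, Lipschitz or entropy condition is needed.

It follows that one tuning-free estimator attains the two-point local minimax bound on every convex instance at finite sample size, up to a factor $2$ in accuracy and $O(1+d/\log(1/\delta))$ in sample size. A single radius then governs sample complexity, sensitivity and distance to ill-posedness. Backward stability extends to nonconvex estimating equations with boundedly many roots, at the cost of a logarithm. It fails for unweighted empirical risk minimization, already when $d=2$.

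## 1. The question and previous results

Cutler, Díaz and Drusvyatskiy [1] ask: *is there a succinct relationship between complexity, sensitivity, and distance to ill-posedness for problems in statistical inference and learning?* The best previous results that I know are the following.

* **Radius theorems.** The paper [1] computes the Wasserstein distance to a singular Fisher information matrix (the RSE) for five families of models. It measures complexity by an asymptotic proxy, and its general theorem assumes a slope inequality.
* **Instance-optimal stochastic optimization.** Duchi and Ruan [2] and Davis, Drusvyatskiy and Jiang [3] give asymptotic results under second-order regularity. Jiang and Pananjady [4] give finite-sample results for unconstrained, smooth, strongly convex risks, with conditions on the Hessian and the noise. In that setting their bounds are finer than two-point bounds. In a gradient-oracle model, Chatterjee et al. [5] attain a two-point benchmark in dimension one, up to logarithms.
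* **Attaining the two-point bound.** Donoho and Liu [6] show that the Hellinger modulus gives the minimax rate for linear functionals on convex models. Compton and Valiant [7] and Wang and Gao [8] attain it instance by instance in one-dimensional location problems under shape constraints. The paper [7] also shows that this is impossible for general symmetric unimodal densities.

We answer the question for all convex problems, using actual sample complexity. We measure perturbations in Hellinger rather than Wasserstein distance. Like sample complexity, it does not depend on how the data are encoded.

**Borrowed ideas.** The estimator is one draw of the Bayesian, or weighted likelihood, bootstrap [9, 10]. Integral formulas for the density of an M-estimator underlie asymptotic saddlepoint theory [11, 12]. Comparing two sample sizes is a device from random convex programming [13, 14]. The main new tool, Lemma 6, is a soft analogue of the fact used there that at most $d$ constraints determine a solution.

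## 2. Results

Let $Z$ be a standard Borel space, and write $Qu=\int u\,dQ$. For probability measures $P,Q$ put
$$A(P,Q)=\int\sqrt{dP\,dQ},\qquad H^2=2-2A,\qquad D=-2\log A .$$
Thus $H$ is the Hellinger distance, $H^2\le D$, and $D\sim H^2$ as $H\to0$.

Let $\Theta\subset\mathbb R^d$ be nonempty, closed and convex. Let $\ell:\Theta\times Z\to\mathbb R$ be continuous and convex in $\theta$, and measurable in $z$. Call $Q$ *admissible* if $\sup_{\theta\in C}|\ell(\theta,\cdot)|$ is $Q$-integrable for every compact $C\subset\Theta$. When $\Theta=\mathbb R^d$, this only says that the risk is finite everywhere. Put
$$f_Q(\theta)=Q\ell(\theta,\cdot),\qquad S(Q)=\operatorname*{argmin}_\Theta f_Q .$$

Let $z_1,\dots,z_n\sim P$ and $w_1,\dots,w_n\sim\mathrm{Exp}(1)$ be independent, and set
$$W=\frac{\sum_j w_j\delta_{z_j}}{\sum_j w_j}.$$
The estimator $\hat\theta$ is the point of $S(W)$ of least Euclidean norm. We write $\hat\theta=\partial$ if $S(W)$ is empty, which cannot happen when $\Theta$ is compact.

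The perturbed instance is
$$\hat Q=\mathbb E[W\mid\hat\theta],$$
the regular conditional law, given $\hat\theta$, of a point drawn from $W$. As usual in backward error analysis, it is never computed.

**Theorem 1 (backward stability).** *Let $P$ be admissible and $n>2d+1$.*

*(a) For any measurable $\varphi:\mathbb R^d\times Z\to(0,\infty)$, put $X(\theta)=W\varphi(\theta,\cdot)\cdot P[1/\varphi(\theta,\cdot)]$. Then for $0<x\le1$,*
$$\Pr\big(\hat\theta\ne\partial,\ X(\hat\theta)\le x\big)\le 2^{5d+2}\,x^{(n-2d-1)/2}.$$

*(b) Almost surely $\hat Q$ is admissible, and $\hat\theta\in S(\hat Q)$ unless $\hat\theta=\partial$. For $0<\delta<1$,*
$$\Pr\left(\hat\theta\ne\partial,\ D(P,\hat Q)>\frac{12d+2\log(1/\delta)}{n-2d-1}\right)\le\delta .$$

The rate in (b) is optimal. For the squared loss on $Z=\{0,e_1,\dots,e_d\}$, the minimizer determines the distribution, and $(d+\log(1/\delta))/n$ is the minimax rate for estimating a multinomial in $H^2$.

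Now suppose that $S(P)=\{\theta^*\}$, and fix any norm. Define the radius
$$\rho_\varepsilon=\inf\{D(P,Q):\ Q\text{ admissible},\ \|\theta-\theta^*\|\ge\varepsilon\text{ for some }\theta\in S(Q)\}.$$

**Theorem 2 (radius theorem).** *Let $P$ be admissible, $\varepsilon>0$ and $0<\delta<1/4$.*

*(i) (Complexity, upper bound.) If $n>2d+1+\dfrac{12d+2\log(1/\delta)}{\rho_\varepsilon}$, then with probability at least $1-\delta$, $\hat\theta$ exists and $\|\hat\theta-\theta^*\|<\varepsilon$.*

*(ii) (Complexity, lower bound.) If $n<\dfrac{\log(1/(4\delta))}{\rho_\varepsilon}$, there are an admissible $Q$ and $\theta_Q\in S(Q)$ with the following property. Every estimator errs by at least $\varepsilon/2$ with probability greater than $\delta$, either under $P$ with target $\theta^*$ or under $Q$ with target $\theta_Q$.*

*For the next two parts, let $Z$ be compact metric and $\ell$ jointly continuous.*

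*(iii) (Distance to ill-posedness.) As $\varepsilon\to\infty$,*
$$\rho_\varepsilon\uparrow\inf\{D(P,Q):S(Q)\text{ is empty or unbounded}\}.$$

*(iv) (Sensitivity.) Let $\theta^*$ be interior to $\Theta$, let $\nabla\ell$ and $\nabla^2\ell$ be jointly continuous near $\theta^*$, and let $\mathcal I=\nabla^2f_P(\theta^*)\succ0$. Suppose $\Sigma=\mathcal I^{-1}\operatorname{Cov}_P(\nabla\ell(\theta^*,z))\,\mathcal I^{-1}\neq0$. Then, for the Euclidean norm,*
$$\lim_{\varepsilon\to0}\frac{\rho_\varepsilon}{\varepsilon^2}=\frac1{4\lambda_{\max}(\Sigma)}.$$

Part (ii) is Le Cam's classical bound. The new point is that (i) matches it for every convex problem.

The matrix $\Sigma$ is the Hájek–Le Cam covariance of [1, 2]. For linear regression with noise variance $\sigma^2$, the limit in (iv) equals $\mathrm{RSE}^2/(4\sigma^2)$. The term $d/\rho_\varepsilon$ in (i) cannot be removed. Indeed, when $\Sigma=I$ we have $\rho_\varepsilon\sim\varepsilon^2/4$, while the local asymptotic minimax theorem requires $n\gtrsim d/\varepsilon^2$.

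Convexity can be replaced by a bound on the number of roots. Call a root *nondegenerate* if the Jacobian there is invertible.

**Theorem 3 (nonconvex problems).** *Let $U\subset\mathbb R^d$ be open, and let $g:U\times Z\to\mathbb R^d$ be $C^1$ in $\theta$ and measurable in $z$. Suppose that for every finitely supported probability measure $\mu$ and every $v\in\mathbb R^d$, the equation $\mu g(\theta,\cdot)=v$ has at most $K$ nondegenerate roots, where $K\ge1$.*

*Let $\hat\theta$ be any measurable function of $(w,z)$ that is either $\partial$ or a nondegenerate root of $Wg(\theta,\cdot)=0$, and put $\hat Q=\mathbb E[W\mid\hat\theta]$. Then for $n>3d+1$ and a universal constant $C$,*
$$\Pr\left(\hat\theta\ne\partial,\ D(P,\hat Q)>\frac{Cd\log n+2\log(K/\delta)}{n-3d-1}\right)\le\delta .$$
*If the suprema of $|g|$ over compact subsets of $U$ are $P$-integrable, then $\hat Qg(\hat\theta,\cdot)=0$ almost surely on $\{\hat\theta\ne\partial\}$.*

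For polynomial equations of degree $q$, Bézout's theorem gives $K\le q^d$. After adding Lagrange multipliers as unknowns, this covers the examples of phase retrieval, the top principal component, and rank-one bilinear sensing and completion from [1]. For monotone equations on a convex domain, $K=1$. I do not know whether the factor $\log n$ is needed.

The random weights cannot be dropped.

**Proposition 4.** *For each $n\ge2$ there is a problem with $\Theta\subset[0,1]^2$, finite $Z$ and smooth strongly convex losses such that:*

* *the unweighted empirical minimizer always has Euclidean error at least $1-1/n$, and it minimizes no $f_Q$ with $D(P,Q)<\log n$;*
* *$|\hat\theta-\theta^*|=O(\log(e/\delta)/n)$ with probability at least $1-\delta$.*

Feldman [15] gave a different two-dimensional failure of empirical risk minimization.

Finally, we give an application of Theorem 1(a). For general bounded Lipschitz exp-concave losses, Mehta [16] proved the rate $(d\log n+\log(1/\delta))/n$ for the unweighted minimizer. Puchkin and Zhivotovskiy [17] removed the $\log n$ under an additional geometric assumption. The weighted minimizer needs neither that assumption nor Lipschitz continuity.

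**Corollary 5.** *Let $\Theta$ be compact, $P$ admissible and $\theta^*\in S(P)$. Suppose that $e^{-\alpha\ell(\cdot,z)}$ is concave for some $\alpha>0$, and that $\ell(\theta,z)-\ell(\theta^*,z)\le B$ for all $\theta,z$. Then with probability at least $1-\delta$,*
$$f_P(\hat\theta)-f_P(\theta^*)\le 8\Big(B+\frac1\alpha\Big)\frac{5d+\log(1/\delta)}n .$$

## 3. The key inequalities

We use two standard facts, both found in [18].

* (Prékopa.) Linear images of log-concave measures are log-concave.
* (Brascamp–Lieb.) If a probability density is $e^{-|y-y_0|^2/2}$ times a log-concave function, then its covariance is at most the identity.

Let $w^{(j)}$ denote $w$ with its $j$th coordinate set to zero.

**Lemma 6 (leave-one-out inequality).** *Let $w_1,\dots,w_k$ be independent $\mathrm{Exp}(1)$ variables. Let $F(w)=f(Lw)$, where $L:\mathbb R^k\to\mathbb R^r$ is linear and $f\ge0$ is Borel, and suppose $\mathbb EF(w)<\infty$. Then for all $a_1,\dots,a_k>0$,*
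$$2(k-r)\,\mathbb EF(w)\le\sum_{j=1}^k\Big(a_j\,\mathbb E[w_jF(w)]+a_j^{-1}\,\mathbb EF(w^{(j)})\Big).\tag{1}$$

*Proof.* First let $f(y)=e^{-|y-y_0|^2/2}$. Let $\nu$ be the probability measure on $\mathbb R_+^k$ with density proportional to $e^{-V}$, where
$$V(w)=\sum_jw_j+\tfrac12|Lw-y_0|^2.$$
Put $b_j=\mathbb E_\nu w_j$ and $h_j=\mathbb EF(w^{(j)})/\mathbb EF(w)$. Then $h_j$ is the value at $0$ of the $j$th marginal density of $\nu$.

This marginal is log-concave, so its hazard rate is nondecreasing. Hence $\nu(w_j>t)\le e^{-h_jt}$, and therefore
$$b_jh_j\le1.$$

Integration by parts gives $\mathbb E_\nu\partial_jV=h_j$ and $\mathbb E_\nu[w_j\partial_jV]=1$. Thus
$$\sum_j(1-b_jh_j)=\sum_j\operatorname{Cov}_\nu(w_j,\partial_jV)=\operatorname{tr}\operatorname{Cov}_\nu(Lw)\le r.$$
The last step applies the two facts above to the law of $Lw$ on the range of $L$. Consequently
$$\sum_j(a_jb_j+h_j/a_j)\ge2\sum_j\sqrt{b_jh_j}\ge2\sum_jb_jh_j\ge2(k-r),$$
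which is (1).

Rescaling $L$ and $y_0$ gives (1) for Gaussian kernels of every centre and width. Both sides of (1) are integrals of $f$ against fixed finite measures on $\mathbb R^r$ (we may assume $k>r$). So (1) passes to Gaussian convolutions of bounded continuous $f\ge0$, then to all such $f$, and then to all Borel $f\ge0$. ∎

We now iterate Lemma 6 over the sample size. Fix a measurable $g:Z\to\mathbb R^d$, and put
$$\xi_k=\sum_{j\le k}w_jg(z_j),\qquad p(\xi)=e^{-|\xi|_1}\mathbf 1\{\xi\in(0,\infty)^d\}.$$
Call a sequence of measurable functions $R_k=R_k(w_1,z_1,\dots,w_k,z_k)\ge0$ *$s$-sparse* if it has three properties:

1. $R_k$ is symmetric in the pairs $(w_j,z_j)$, and equals $R_{k-1}$ when $w_k=0$.
2. For fixed data, $R_k$ is locally bounded and positively homogeneous of degree $d$ in $w$.
3. For fixed data, $R_k$ is a finite sum of nonnegative Borel functions, each depending only on $\xi_k$ and at most $s$ of the weights.

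**Lemma 7.** *Let $(R_k)$ be $s$-sparse, $\kappa=s+d+1<n$ and $m=\lfloor(n+\kappa)/2\rfloor$. Let $\varphi:Z\to(0,\infty)$ satisfy $P[1/\varphi]=x\le1$. Then*
$$\mathbb E\big[R_n\,p(\xi_n)\,\mathbf 1\{W\varphi\le1\}\big]\le2^{2\kappa+d}\,x^{(n-\kappa)/2}\,\mathbb E\big[R_m\,p(\xi_m)\big].$$

*Proof.* Put
$$F_k=R_k\,p(\xi_k)\,\mathbf 1\Big\{\sum_{j\le k}w_j(\varphi(z_j)-1)\le0\Big\}.$$
Fix $k>\kappa$ and the data. Let $M=\mathbb E_wF_k(w)<\infty$ and $M_j=\mathbb E_wF_k(w^{(j)})$.

We can write $M=\int_\Gamma R_ke^{-N}dw$, where $\Gamma$ is a cone and $N=|w|_1+|\xi_k|_1$. By homogeneity, $\int_\Gamma R_ke^{-tN}dw=t^{-k-d}M$. Differentiating at $t=1$ gives $\mathbb E_w[NF_k]=(k+d)M$. On $\Gamma$ we have $\sum_jw_j\varphi(z_j)\le|w|_1\le N$, so
$$\sum_j\varphi(z_j)\,\mathbb E_w[w_jF_k]\le(k+d)M.$$

The function $F_k$ is a sum of nonnegative functions, each of at most $\kappa$ linear forms in $w$. Apply Lemma 6 to each summand with $a_j=c\,\varphi(z_j)$, and add:
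$$2(k-\kappa)M\le c(k+d)M+c^{-1}\sum_jM_j/\varphi(z_j).$$
Choosing $c=(k-\kappa)/(k+d)$ gives
$$M\le\frac{k+d}{(k-\kappa)^2}\sum_j\frac{M_j}{\varphi(z_j)}.$$

Now average over the data. The variable $M_j$ does not depend on $z_j$, and its mean is $\mathbb EF_{k-1}$. Hence
$$\mathbb EF_k\le x\,\frac{k(k+d)}{(k-\kappa)^2}\,\mathbb EF_{k-1}.$$
Iterate from $k=n$ down to $k=m+1$. The accumulated constant is
$$\prod_{k=m+1}^n\frac{k(k+d)}{(k-\kappa)^2}=\prod_{i=0}^{\kappa-1}\frac{n-i}{m-i}\ \prod_{i=-d}^{\kappa-1}\frac{n-i}{m-i}\le2^{2\kappa+d},$$
because each ratio is at most $(n-\kappa+1)/(m-\kappa+1)\le2$. Finally, $n-m\ge(n-\kappa)/2$ and $F_m\le R_m\,p(\xi_m)$. ∎

## 4. From the key inequalities to backward error

Call $\varphi(\theta,z)$ *regular* if it is continuous in $\theta$, measurable in $z$, and lies between two positive constants. The function $X(\theta)$ of Theorem 1(a) is then continuous.

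In the setting of Theorem 3, put
$$J_k=\det\sum_{j\le k}w_j\,\partial_\theta g(\theta,z_j),\qquad \xi_k=\sum_{j\le k}w_j\,g(\theta,z_j).$$

**Lemma 8.** *Assume the setting of Theorem 3, with $s,\kappa,m,n$ as in Lemma 7. Suppose there are constants $a,b$ such that for each $\theta$ some $s$-sparse sequence satisfies*
$$|J_n|\le aR_n\ \text{ when }w>0,\ \xi_n>0,\qquad\mathbb E[R_m\,p(\xi_m)]\le b\,\mathbb E[|J_m|\,p(\xi_m)].\tag{2}$$
*Suppose that the same holds, with the same constants, for every positive multiple of $g$. Then for regular $\varphi$ and $0<x\le1$,*
$$\Pr(\hat\theta\ne\partial,\ X(\hat\theta)<x)\le Kab\,2^{2\kappa+d}x^{(n-\kappa)/2}.$$

*Proof.* Let $\zeta$ be an independent random vector with density $p$. Let $\mathcal N$ count the nondegenerate roots of $\xi_n(\theta)=\zeta$ at which $X(\theta)\le x$. By the area formula,
$$\mathbb E\mathcal N=\int_U\mathbb E\big[|J_n|\,p(\xi_n)\,\mathbf 1\{X(\theta)\le x\}\big]\,d\theta .$$

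For each $\theta$, apply (2) and Lemma 7 to the function $x^{-1}P[1/\varphi(\theta,\cdot)]\,\varphi(\theta,\cdot)$. This gives
$$\mathbb E\mathcal N\le ab\,2^{2\kappa+d}x^{(n-\kappa)/2}\int_U\mathbb E\big[|J_m|\,p(\xi_m)\big]\,d\theta .$$
By the area formula again, the last integral is the expected number of nondegenerate roots of $\xi_m(\theta)=\zeta$. It is therefore at most $K$.

Replacing $g$ by $g/\eta$ gives the same bound for the corresponding count $\mathcal N_\eta$ of roots of $\xi_n(\theta)=\eta\zeta$. If $\hat\theta\ne\partial$ and $X(\hat\theta)<x$, the inverse function theorem gives $\mathcal N_\eta\ge1$ for all small $\eta$. Fatou's lemma finishes the proof. ∎

**Lemma 9.** *Let $\hat\theta$ be any estimator with values in $\mathbb R^d\cup\{\partial\}$, and let $C_0\ge1$ and $\gamma>0$. Suppose that for every regular $\varphi$,*
$$\Pr(\hat\theta\ne\partial,\ X(\hat\theta)<x)\le C_0x^\gamma\qquad(0<x\le1).\tag{3}$$
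*Then (3) holds for every measurable $\varphi>0$, also with the event $X(\hat\theta)\le x$. Moreover, $\hat Q=\mathbb E[W\mid\hat\theta]$ satisfies*
$$\Pr\big(\hat\theta\ne\partial,\ \gamma D(P,\hat Q)>\log C_0+1+t\big)\le e^{-t}\qquad(t\ge0).$$

*Proof.* We work on the event $\hat\theta\ne\partial$. The bound (3) is preserved when $X(\hat\theta)$ converges in probability.

Suppose first that $\varphi$ is measurable with values in $[1/c,c]$. Consider the finite measure
$$\Lambda=\sum_j\mathrm{law}(\hat\theta,z_j)+\mathrm{law}(\hat\theta)\otimes P.$$
Approximate $\varphi$ in $L^1(\Lambda)$ by finite sums of products $u(\theta)v(z)$, with $u$ bounded continuous and $v$ bounded measurable, and clip the sums to $[1/c,c]$. These functions are regular, and the corresponding $X(\hat\theta)$ converge in probability.

For general $\varphi$, clip and let $c\to\infty$. The non-strict version follows from continuity of the bound in $x$.

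For the second claim, write $\hat Q=Q_{\hat\theta}$. Let $p_\theta,q_\theta$ be jointly measurable densities of $P,Q_\theta$ with respect to $\mu_\theta=(P+Q_\theta)/2$. For $\tau>0$ put
$$\varphi=\sqrt{\frac{p_\theta+\tau}{q_\theta+\tau}},\qquad A_\tau(\theta)=\int\sqrt{(p_\theta+\tau)(q_\theta+\tau)}\,d\mu_\theta .$$
Both $Q_\theta\varphi$ and $P[1/\varphi]$ are at most $A_\tau(\theta)$. Hence $\mathbb E[X(\hat\theta)\mid\hat\theta]\le A_\tau(\hat\theta)^2$.

Let $Y=-\gamma\log X(\hat\theta)-\log C_0$. By (3), $\Pr(\hat\theta\ne\partial,\ Y>y)\le e^{-y}$ for $y\ge0$. Consider the event
$$E_\tau=\{\hat\theta\ne\partial,\ -2\gamma\log A_\tau(\hat\theta)>\log C_0+1+t\},$$
and suppose that its probability $\pi$ is positive. Conditional Jensen gives $\mathbb E[Y\mid\hat\theta]\ge1+t$ on $E_\tau$. Thus
$$(1+t)\pi\le\mathbb E[Y\mathbf 1_{E_\tau}]\le\int_0^\infty\min(\pi,e^{-y})\,dy=\pi\big(1+\log(1/\pi)\big),$$
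so $\pi\le e^{-t}$. Let $\tau\downarrow0$ and use $A_\tau(\hat\theta)\downarrow A(P,\hat Q)$. ∎

## 5. Proof of Theorem 1

**Smooth losses.** Suppose that $\Theta=\mathbb R^d$ and each loss is smooth and strongly convex. Take $g=\nabla\ell$, so that $K=1$.

Write each Hessian $\nabla^2\ell(\theta,z_j)$ as a sum of rank-one positive semidefinite matrices. The Cauchy–Binet formula shows that $J_k$ is a homogeneous polynomial of degree $d$ in $w$ with nonnegative coefficients. Each monomial involves at most $d$ weights. So $R_k=J_k$ is $d$-sparse, and (2) holds with $a=b=1$.

Lemma 8, with $\kappa=2d+1$, gives (3) for regular $\varphi$, with
$$C_0=2^{5d+2},\qquad\gamma=(n-2d-1)/2 .$$

**General losses.** Form the Moreau envelope
$$\min_{\theta'\in\Theta}\Big\{\ell(\theta',z)+\frac{|\theta-\theta'|^2}{2\lambda}\Big\}.$$
Convolve it with a smooth compactly supported mollifier of width $\sigma$, and add $\tau|\theta|^2$. The result is smooth and strongly convex on $\mathbb R^d$, and measurable in $z$.

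Let $\sigma\to0$, then $\lambda\to0$, then $\tau\to0$. In the first limit the weighted objectives converge locally uniformly. In the second they increase to $f_W+\tau|\cdot|^2$ on $\Theta$ and to $+\infty$ off $\Theta$. In both limits they are uniformly strongly convex, so their minimizers converge [19, Theorem 7.33].

In the third limit the Tikhonov minimizers converge to the least-norm point of $S(W)$ if this set is nonempty, and diverge otherwise. In particular, $\hat\theta$ is measurable.

Since $X$ is continuous, Fatou's lemma preserves (3) at each stage. Lemma 9 now gives (a). It also gives the tail bound in (b), because $(5d+2)\log2+1\le6d$.

**Exact optimality.** Since $\mathbb E\hat Q=\mathbb EW=P$, the measure $\hat Q$ is almost surely admissible. For a fixed $\theta\in\Theta$ and a fixed compact $C\subset\Theta$, almost surely on $\{\hat\theta\in C\}$,
$$f_{\hat Q}(\hat\theta)-f_{\hat Q}(\theta)=\mathbb E\big[f_W(\hat\theta)-f_W(\theta)\mid\hat\theta\big]\le0 .$$
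Exhaust $\Theta$ by countably many compact sets, let $\theta$ range over a countable dense set, and use continuity of $f_{\hat Q}$. This gives $\hat\theta\in S(\hat Q)$. ∎

The last step does not use convexity. So in Theorem 3, a global minimizer of a continuous loss under $W$ is also a global minimizer under $\hat Q$, provided $P$ is admissible.

## 6. Proof of Theorem 3

The coefficients of $J_k$ may now have both signs. We construct a sparse substitute and verify (2) with $ab\le n^{O(d)}$. The constants will not depend on $g$.

Fix $\theta$ and the data. Write $y=(w,\xi_k)\in\mathbb R^{k+d}$. This vector lies in the kernel of the rank-$d$ map
$$L(w,\xi)=\sum_jw_jg(\theta,z_j)-\xi .$$
Regard $J=J_k$ as a homogeneous polynomial of degree $d$ on $\ker L$. For a set $T$ of coordinates, put
$$V_T=\{v\in\ker L:\operatorname{supp}v\subset T\},\qquad B_T(y)=\{v\in V_T:|v_i|\le y_i\text{ for }i\in T\}.$$
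Let $J_T(y)=\max_{B_T(y)}|J|$ if $y_i>0$ for all $i\in T$, and let $J_T(y)=0$ otherwise. Define
$$R_k=\sum_{|T|\le2d}J_T(y).$$
Each maximum is upper semicontinuous in $y$ and in the coefficients of $L$ and $J$, so $R_k$ is measurable. When $w_k=0$, the terms with $k\in T$ vanish and the others sum to $R_{k-1}$. Each term is homogeneous of degree $d$ and depends only on $(y_i)_{i\in T}$. Thus $(R_k)$ is $2d$-sparse.

**The first inequality in (2).** Let $k=n$ and $y>0$. Among the vectors $y_iLe_i$, choose $d$ whose determinant has the largest absolute value, and call their index set $I$.

By Cramer's rule, for each $i\notin I$ there is $v^i\in B_{I\cup\{i\}}(y)$ with $v^i_i=y_i$. The vector $y-\sum_{i\notin I}v^i$ lies in $\ker L$ and is supported on $I$, so it is zero.

Let $\tilde J$ be the symmetric $d$-linear form of $J$. Then $J(y)$ is a sum of $n^d$ terms $\tilde J(v^{i_1},\dots,v^{i_d})$. With $T=I\cup\{i_1,\dots,i_d\}$, every sum $\pm v^{i_1}\pm\dots\pm v^{i_d}$ lies in $d\,B_T(y)$. The polarization formula therefore bounds each term by $(d^d/d!)J_T(y)$. Hence
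$$|J_n|\le(en)^dR_n .$$

**The second inequality in (2).** Let $k=m$ and $\mathcal C=\ker L\cap(0,\infty)^{m+d}$. Expectation over $w$ against $p(\xi_m)$ is integration over $\mathcal C$ against $e^{-|y|_1}dy$, where $dy$ is Lebesgue measure in the coordinates $w$.

Fix $T$ and put $r=\dim V_T\le2d$. We may assume $r\ge1$, since otherwise $J_T=0$.

The Brudnyi–Ganzburg inequality [20] states that for a convex body $B\subset\mathbb R^r$, a measurable $E\subset B$ of positive volume, and a polynomial $q$ of degree at most $d$,
$$\sup_B|q|\le(4r|B|/|E|)^d\sup_E|q|.$$
Taking $E=\{|q|\le2\operatorname{avg}_B|q|\}$ gives $\sup_B|q|\le2(16d)^d\operatorname{avg}_B|q|$.

For $v\in B_T(y)$, the coefficient of $t^d$ in $J(y+tv/n)$ is $n^{-d}J(v)$. By Chebyshev's extremal theorem, its modulus is at most $2^{d-1}\max_{|t|\le1}|J(y+tv/n)|$. Therefore
$$J_T(y)\le(32dn)^d\operatorname*{avg}_{u\in n^{-1}B_T(y)}|J(y+u)| .$$

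Multiply by $e^{-|y|_1}$, integrate over $\mathcal C$, and substitute $y'=y+u\in\mathcal C$. Coordinatewise, $y/2\le y'\le(1+1/n)y$. Hence
$$\tfrac12B_T(y')\subset B_T(y)\subset2B_T(y').$$
So for fixed $y'$, the averaging kernel has integral at most $4^r\le16^d$ over $u$. Using homogeneity in the second step, we get
$$\int_{\mathcal C}J_T\,e^{-|y|_1}dy\le(512dn)^d\int_{\mathcal C}|J|\,e^{-|y|_1/(1+1/n)}dy=(512dn)^d\big(1+\tfrac1n\big)^{m+d}\int_{\mathcal C}|J|\,e^{-|y|_1}dy .$$
There are at most $(2n)^{2d}$ sets $T$. Summing over them and averaging over the data gives (2) with $b=e^2(2n)^{2d}(512dn)^d$.

**Conclusion.** Lemma 8, with $\kappa=3d+1$, gives (3) with $C_0\le Kn^{O(d)}$ and $\gamma=(n-3d-1)/2$. Lemma 9 gives the tail bound. Localizing to compact sets as in Section 5,
$$\hat Qg(\hat\theta,\cdot)=\mathbb E[Wg(\hat\theta,\cdot)\mid\hat\theta]=0.\qquad∎$$

## 7. Proof of Theorem 2

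Let $\Theta'=\{\theta\in\Theta:\|\theta-\theta^*\|\le2\varepsilon\}$, and let $S'(Q)$ be the set of minimizers of $f_Q$ over $\Theta'$. We first show that for admissible $Q$,
$$S'(Q)\text{ contains a point with }\|\theta-\theta^*\|\ge\varepsilon\quad\Longrightarrow\quad D(P,Q)\ge\rho_\varepsilon.\tag{4}$$

Put $Q_t=(1-t)P+tQ$. The set $\{(t,\theta):t\in[0,1],\ \theta\in S'(Q_t)\}$ is compact and has nonempty convex fibres, so it is connected. Hence some $S'(Q_t)$ contains a point at distance exactly $\varepsilon$ from $\theta^*$. By convexity, this point lies in $S(Q_t)$. Since $A(P,\cdot)$ is concave, $D(P,Q)\ge D(P,Q_t)\ge\rho_\varepsilon$. This proves (4).

**(i)** Apply Theorem 1 on $\Theta'$. The resulting $\hat Q$ has mean $P$, so it is almost surely admissible on all of $\Theta$. With probability at least $1-\delta$ we have $D(P,\hat Q)<\rho_\varepsilon$. By (4), the least-norm point of $S'(W)$ is then within distance less than $\varepsilon$ of $\theta^*$. The added constraint is inactive there, so by convexity this point is also the least-norm point of $S(W)$.

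**(ii)** Choose $Q$ and $\theta_Q\in S(Q)$ with $\|\theta_Q-\theta^*\|\ge\varepsilon$ and $nD(P,Q)<\log(1/(4\delta))$. The two success events are disjoint. So the two error probabilities sum to at least
$$\int\min(dP^n,dQ^n)\ge\tfrac12A(P^n,Q^n)^2=\tfrac12e^{-nD(P,Q)}>2\delta .$$

**(iii)** The radius is nondecreasing in $\varepsilon$. If $S(Q)$ is unbounded, then $\rho_\varepsilon\le D(P,Q)$ by definition. If $S(Q)$ is empty, then $S'(Q)$ lies at distance $2\varepsilon$ from $\theta^*$, and (4) gives the same inequality.

Conversely, suppose that $\lim_\varepsilon\rho_\varepsilon<\infty$. Choose $Q_k$ and $\theta_k\in S(Q_k)$ with $\|\theta_k-\theta^*\|\ge k$ and $D(P,Q_k)\le\rho_k+1/k$. Along a subsequence, $Q_k\to Q$ weakly and $u_k=(\theta_k-\theta^*)/\|\theta_k-\theta^*\|\to u$.

For $0\le t\le k$, convexity gives $f_{Q_k}(\theta^*+tu_k)\le f_{Q_k}(\theta^*)$. In the limit, $f_Q(\theta^*+tu)\le f_Q(\theta^*)$ for all $t\ge0$. Thus $f_Q$ has a recession direction, and $S(Q)$ is empty or unbounded. Weak lower semicontinuity of $D$ gives $D(P,Q)\le\lim_\varepsilon\rho_\varepsilon$.

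**(iv)** Let $h=H(P,Q)$. For densities $p,q$ we have $q-p=2\sqrt p(\sqrt q-\sqrt p)+(\sqrt q-\sqrt p)^2$. So for bounded $u$,
$$|Qu-Pu|\le2h(Pu^2)^{1/2}+h^2\|u\|_\infty.\tag{5}$$
Thus $\nabla f_Q(\theta^*)=O(h)$, and $\nabla^2f_Q=\nabla^2f_P+O(h)$ near $\theta^*$. For small $h$, it follows that $f_Q$ has a unique minimizer, and uniformly in $Q$,
$$\theta_Q=\theta^*-\mathcal I^{-1}Q\nabla\ell(\theta^*,\cdot)+o(h).$$

Apply (5) to $u=\langle v,\mathcal I^{-1}\nabla\ell(\theta^*,\cdot)\rangle$ for unit vectors $v$. This gives
$$|\theta_Q-\theta^*|\le2h\sqrt{\lambda_{\max}(\Sigma)}+o(h).$$
For equality to first order, let $v$ be a top eigenvector of $\Sigma$ and take $dQ=(1+tu)\,dP$ with $t\downarrow0$. Then $h\sim\tfrac t2\sqrt{\lambda_{\max}(\Sigma)}$ and $Qu=t\lambda_{\max}(\Sigma)$. Since $D\sim h^2$, the claim follows. ∎

**Remark (unbounded data).** With unbounded gradients, $\rho_\varepsilon$ can vanish because every $Q$ is allowed. One can then impose moment constraints. Let $\Psi(\mu)=\sup_i\mu u_i$ for countably many functions $u_i\ge0$. Then $\Psi(\hat Q)\le\mathbb E[\Psi(W)\mid\hat\theta]$.

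Suppose $\Psi(P)\le M$. The same proofs give (i) and (ii) with the infimum defining $\rho_\varepsilon$ restricted to the convex class $\{\Psi\le M\}$. The failure probability in (i) increases by at most $\mathbb E[\Psi(W)^q]/M^q$, for any $q\ge1$.

**Remark (singular Fisher information).** Suppose that membership in a set $\mathcal E$ of distributions depends only on $\mu T$, for a $P$-integrable $T:Z\to\mathbb R^k$. An example is the set of instances with an unstable minimizer in the sense of [1], for any loss that is polynomial in $\theta$ of bounded degree, convex or not.

Theorem 1, applied to the loss $|\theta|^2/2-\langle\theta,T(z)\rangle$, gives $\hat QT=WT$. Hence $\Pr(W\in\mathcal E)\le\delta$ as soon as
$$n>2k+1+\frac{12k+2\log(1/\delta)}{D(P,\mathcal E)}.$$
By the proof of (ii), no test separates $P$ from $\mathcal E$ with both errors at most $\delta$ when $n<\log(1/(4\delta))/D(P,\mathcal E)$.

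## 8. The remaining proofs

**Proof of Proposition 4.** Let $P$ be uniform on $Z=\{1,\dots,n^2\}$, let $\Theta=[0,1/n]\times[0,1]$, and put $a_z=(n+1)^{-z}$. For a multiset $\mathcal M$ of $n$ points of $Z$, let $t_{\mathcal M}$ be the average of $a_z$ over $\mathcal M$. These numbers are distinct, by uniqueness of expansions in base $n+1$.

Choose smooth bump functions $\chi_{\mathcal M}:\mathbb R\to[0,1]$ with disjoint compact supports and $\chi_{\mathcal M}(t_{\mathcal M})=1$. Set
$$b_z=\sum_{\mathcal M\ni z}\chi_{\mathcal M},\qquad \ell(\theta,z)=c(\theta_1-a_z)^2+(\theta_2-b_z(\theta_1))^2,$$
where $c>\max_z\|b_z''\|_\infty$. On $\Theta$, the Hessian has lower-right entry $2$ and determinant $4c-4(\theta_2-b_z)b_z''>0$. So each loss is strongly convex on $\Theta$.

For every $Q$, the minimizer satisfies $\theta_2=\int b_z(\theta_1)\,dQ(z)$. For each $\theta_1$, at most $n$ of the values $b_z(\theta_1)$ are nonzero. Hence
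$$\theta_2\le\max_{|E|\le n}Q(E)\le\big(n^{-1/2}+H(P,Q)\big)^2.$$
In particular $\theta_2^*\le1/n$, and Theorem 1 gives the stated bound for $\hat\theta$.

On a sample $\mathcal M$, the unweighted minimizer is $(t_{\mathcal M},1)$, since this point minimizes both terms of the empirical risk. Any $Q$ with this minimizer is supported on at most $n$ points. By Cauchy–Schwarz, $A(P,Q)^2\le1/n$. ∎

**Proof of Corollary 5.** We may assume $n\ge4d+2$, since otherwise the bound exceeds $B$.

Suppose that $\theta_0$ minimizes $f_\mu$, and put $r=e^{-\alpha(\ell(\theta,\cdot)-\ell(\theta_0,\cdot))}$ for some $\theta\in\Theta$. Exp-concavity along the segment from $\theta_0$ to $\theta$ gives $\mu\log(1+t(r-1))\le0$ for $0<t<1$. Dividing by $t$ and letting $t\downarrow0$ gives $\mu r\le1$.

Consequently $s=e^{-\alpha(\ell(\hat\theta,\cdot)-\ell(\theta^*,\cdot))}$ satisfies $Ps\le1$ and $W[1/s]\le1$. Apply Theorem 1(a) with $\varphi=(1+1/s)/2$, regarded as a function of $(\hat\theta,z)$, and put $y=4(5d+\log(1/\delta))/n$. With probability at least $1-\delta$ we get $P[2s/(1+s)]\ge e^{-y}\ge1-y$. Equivalently,
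$$P[1-s]+P\Big[\frac{(1-s)^2}{1+s}\Big]\le2y,$$
and both terms on the left are nonnegative.

For $s\ge e^{-\alpha B}$ we have
$$-\log s\le(1-s)+(1+\alpha B)\frac{(1-s)^2}{1+s}.$$
For $s\ge1$, this follows from $\log s\ge2(s-1)/(s+1)$. For $s<1$, it suffices to prove it with $-\log s$ in place of $\alpha B$. It then reads $-s(3-s)\log s\le2(1-s)$, which follows from $-\log s\le(1-s)/\sqrt s$ and $\sqrt s(3-s)\le2$.

Integrating against $P$ gives $\alpha\big(f_P(\hat\theta)-f_P(\theta^*)\big)\le2(1+\alpha B)y$. ∎
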